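\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title{A short proof that polyhedra without cubic vertices are prism-hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Spacapan proved that the Cartesian product of $K_2$ with a 3-connected planar graph of minimum degree at least four is hamiltonian. We give a short, self-contained proof. It consists of one application of Euler's formula and one induction. Like the original proof, it yields a spanning bipartite cactus in every circuit graph without internal cubic vertices.
\end{abstract}

\section{Introduction}

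By a theorem of Tutte \cite{tutte}, 4-connected planar graphs are hamiltonian. For 3-connected planar graphs, also called polyhedra, one has to settle for weaker conclusions. Gao and Richter \cite{gr} showed that every polyhedron has a 2-walk, that is, a closed walk passing through each vertex once or twice. A short proof of this was later found by Cui \cite{cui}.

A graph $G$ is {\em prism-hamiltonian} if its {\em prism}, the Cartesian product $G\Box K_2$, has a Hamilton cycle. This property lies between having a Hamilton path and having a 2-walk \cite{kaiser}. It holds for cubic polyhedra \cite{paulraja}, and for plane triangulations and bipartite polyhedra \cite{be}. The conjecture that it holds for all polyhedra, attributed to Rosenfeld and Barnette (see \cite{rb,kaiser}), was disproved by \v Spacapan \cite{counter}. Further counterexamples appear in \cite{imz}.

\v Spacapan \cite{s} then proved that every polyhedron of minimum degree at least four is prism-hamiltonian. More generally, he proved that a circuit graph whose internal vertices have degree at least four has a spanning bipartite cactus (see Section 2 for the definitions). In this paper we give a short proof of both statements. We use only elementary facts about blocks and plane graphs.

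The framework is that of Gao and Richter \cite{gr}. One deletes an external vertex $x$, runs a path through the resulting chain of blocks, and hangs the remaining vertices on the path, keeping a prescribed vertex free for later use. The difficulty is to make all cycles even. For this we take three ideas from \cite{s}: the count with Euler's formula (Lemmas 3.3 and 3.7 there), the degree condition on one side of the outer cycle under which paths of both parities exist (Theorem 3.17), and the control of parity through the first edge of the path (Lemma 3.16 and Constructions A and B).

The simplification has three sources. First, the proof in \cite{s} needs a separate theory of bipartite circuit graphs with two or three prescribed free vertices (Lemmas 3.12, 3.13 and 3.15), which rests on a theorem from \cite{gr}. We need none of it. One prescribed vertex suffices to change the parity of a path. Moreover, in the only case where we cannot control the parity of a cycle through $x$, we can make $x$ a leaf of the cactus instead. Second, the part of the graph that the path leaves behind is handled by redrawing a single edge, which replaces the case analysis of \cite[Lemma 3.8]{s}. Third, we construct paths and cacti in the same induction, so no intermediate systems of chains have to be maintained.

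\section{Preliminaries}

All graphs are finite and simple. The vertices of a path other than its ends are its {\em intermediate} vertices. If $H$ is a subgraph of $G$, we write $G-H$ for $G-V(H)$.

All our cacti are bipartite: a {\em cactus} is a connected graph in which each block is an edge or an even cycle, and no vertex lies in more than two blocks. We also count $K_1$ as a cactus. A vertex of a cactus is {\em free} if it is not a cutvertex. The next fact is well known, see \cite[Theorem 2.3]{ess}.

\begin{proposition}\label{prism}
A cactus with at least two vertices is prism-hamiltonian.
\end{proposition}

\proof
The prism over an edge or an even cycle has a Hamilton cycle that uses every vertical edge (an edge joining the two copies of a vertex). Choose such a cycle for each block. At a cutvertex exactly two of these cycles meet, and they share only a vertical edge. Deleting this edge merges them. Since the blocks are arranged in a tree, doing so at all cutvertices leaves a single spanning cycle.
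\qed

Let $B$ be a plane graph whose unbounded face is bounded by a cycle $C$, the {\em outer cycle}. The vertices of $C$ are {\em external} and the others are {\em internal}. We call $B$ a {\em circuit graph} if every nonempty set $X$ of internal vertices has at least three neighbors outside $X$. Equivalently, every component of $B-S$ meets $C$ whenever $S$ is a set of at most two vertices. This agrees with the notion used in \cite{gr,s}, which goes back to Barnette \cite{barnette}. Circuit graphs are 2-connected, and 3-connected plane graphs are circuit graphs.

For brevity, a {\em disc} is a circuit graph whose internal vertices all have degree at least four. The definition involves only the neighborhoods of internal vertices, so the following is immediate.

\begin{itemize}
\item[$(*)$] Let $B$ be a disc and let $B'$ be a plane graph with an outer cycle. If each internal vertex of $B'$ is an internal vertex of $B$ and has the same neighbors in both graphs, then $B'$ is a disc.
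\end{itemize}

A path in the outer cycle of a disc is {\em thick} if all its intermediate vertices have degree at least three in that disc. In particular, a single edge of the outer cycle is thick.

A {\em $b_0b_n$-chain} is a graph $B_1\cup\dots\cup B_n$ with distinct vertices $b_0,\dots,b_n$ such that each $B_i$ is either the edge $b_{i-1}b_i$ (a {\em trivial} block) or a disc in which $b_{i-1}$ and $b_i$ are external, $B_i$ meets $B_{i+1}$ only in $b_i$, and nonconsecutive blocks are disjoint. For $n=0$ the chain is the single vertex $b_0$. We call $b_{i-1}$ and $b_i$ the {\em terminals} of $B_i$. The {\em sides} of a nontrivial block are the two paths of its outer cycle that join its terminals. A vertex of a chain is {\em external} if it is not an internal vertex of any block.

Apart from the statements on degrees, the next lemma is essentially \cite[Lemma 3]{gr}. We include its proof.

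\begin{lemma}\label{chain}
Let $B$ be a disc with outer cycle $C$, and let $x\in V(C)$. Then $B-x$ is a $b_0b_n$-chain $B_1\cup\dots\cup B_n$, where $b_0$ and $b_n$ are the ends of the path $C-x$, and $B_i\cap C$ is the subpath of $C-x$ from $b_{i-1}$ to $b_i$. Moreover:
\begin{itemize}
\item[(i)] Every neighbor of $x$ is external in this chain, and the neighbors of $x$ that lie on $C$ are among $b_0,\dots,b_n$.
\item[(ii)] If $B_i$ is nontrivial, then $B_i\cap C$ is a side of $B_i$, and its intermediate vertices have the same degree in $B_i$ as in $B$.
\item[(iii)] The other side of a nontrivial $B_i$ is thick and has no intermediate vertex on $C$.
\end{itemize}
\end{lemma}

\proof
The graph $B-x$ is connected. If $v$ is a cutvertex of it, then every component of $B-x-v$ meets $C$. Hence $v$ is an intermediate vertex of $C-x$, and there are exactly two components, each containing one of the two subpaths of $C-x-v$. So the blocks of $B-x$ form a sequence $B_1,\dots,B_n$ that $C-x$ traverses in order, passing through the cutvertices $b_1,\dots,b_{n-1}$.

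Let $B_i$ be 2-connected, with outer cycle $C_i$. Both $x$ and the unbounded face of $B$ lie outside $C_i$. Therefore $C_i$ contains $B_i\cap C$ and all neighbors of $x$ in $B_i$. By $(*)$, the part of $B$ on and inside $C_i$ is a disc. It is thus a 2-connected subgraph of $B-x$ containing $B_i$, so it equals $B_i$. Hence $B-x$ is a chain.

If $xv$ is a chord of $C$, then $v$ is a cutvertex of $B-x$ by planarity. This completes (i). A vertex of $B_i$ other than a terminal has all its neighbors in $B_i$, except possibly $x$. Together with (i) this gives (ii). It also gives (iii), because the intermediate vertices of the other side are internal in $B$ and so have degree at least four there.
\qed

\section{The proof of the main result}

We begin with the only counting argument that we need.

\begin{lemma}\label{last}
In the setting of Lemma \ref{chain}, let $y\in V(C-x)$ and let $R$ be the $xy$-path in $C$ that contains the edge $xb_n$. If $R$ is thick and $B_n$ is bipartite, then $y$ lies in $B_n-b_{n-1}$.
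\end{lemma}

\proof
Otherwise all vertices of $B_n\cap C$ other than $b_{n-1}$ are intermediate vertices of $R$. In particular $b_n$ has at least two neighbors in $B_n$, so $B_n$ is nontrivial. By Lemma \ref{chain}, both sides of $B_n$ are thick. Let $B_n$ have $e$ edges and $p$ vertices, $q$ of them external. Summing the degrees gives
$$2e\geq 4(p-q)+3q-2=4p-q-2\,.$$
By Euler's formula $B_n$ has $e-p+1$ bounded faces, and each has length at least four. Thus $2e\geq 4(e-p+1)+q$, that is, $2e\leq 4p-q-4$, a contradiction.
\qed

\begin{definition}
An {\em $xy$-comb} is the union of an $xy$-path $P$, called its {\em spine}, and pairwise disjoint cacti $T_v$, $v\in V(P)$, such that $T_v$ meets $P$ exactly in $v$ and $v$ is free in $T_v$. We allow $x=y$. A vertex $v$ of $P$ is {\em free} in the comb if $T_v=K_1$. Any other vertex is {\em free} in the comb if it is free in the cactus containing it. The {\em parity} of the comb is the parity of the length of $P$.
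\end{definition}

An edge is both a cactus and a comb between its ends, and in either role both ends are free. The definitions give two rules for gluing graphs $H_1$ and $H_2$ that have exactly one vertex $v$ in common.

\begin{itemize}
\item[(G1)] If $H_1$ is a cactus (a comb), $H_2$ is a cactus, and $v$ is free in both, then $H_1\cup H_2$ is a cactus (a comb with the same spine).
\item[(G2)] If $H_1$ is an $xv$-comb, $H_2$ is a $vy$-comb, and $v$ is free in at least one of them, then $H_1\cup H_2$ is an $xy$-comb whose spine is the union of the two spines. If $v$ is free in both, it stays free.
\end{itemize}
Under both rules, all free vertices other than $v$ stay free.

\begin{theorem}\label{induction}
Let $B$ be a disc with outer cycle $C$, let $x,y\in V(C)$ be distinct, and let $Q$ and $R$ be the two $xy$-paths in $C$.
\begin{itemize}
\item[(a)] If $C$ is even or $R$ is thick, then $B$ has a spanning cactus in which $x$ and $y$ are free.
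\item[(b)] For every $u\in V(Q)$, $B$ has a spanning $xy$-comb in which $u$ is free. If $R$ is thick and $B$ is not bipartite, then there are such combs of both parities.
\end{itemize}
\end{theorem}

\proof
We use induction on $|V(B)|$, so assume that (a) and (b) hold for all smaller discs. (If $B$ is a triangle, only trivial blocks occur below and this assumption is not used.) We first transfer the induction hypothesis to chains.

\medskip
\noindent{\bf Claim 1.} {\em Let $M$ be an $st$-chain with fewer vertices than $B$.
\begin{itemize}
\item[(i)] If each nontrivial block of $M$ is bipartite or has a thick side, then $M$ has a spanning cactus in which $s$ and $t$ are free.
\item[(ii)] For each external vertex $w$ of $M$, there is a spanning $st$-comb of $M$ in which $w$ is free. Both parities occur if some non-bipartite block has a thick side of which $w$ is not an intermediate vertex.
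\end{itemize}}

This is clear if $M$ is a single vertex, so assume that it is not. For (i), apply (a) to each nontrivial block and its terminals, and use (G1). For (ii), fix a block $D$ containing $w$. By (b), each block has a spanning comb between its terminals in which one external vertex of our choice is free. In $D$ choose $w$, and in every other block choose the terminal nearer to $D$. By (G2), the union of these combs is an $st$-comb in which $w$ is free. In a block as in the last sentence of (ii), the chosen vertex lies on the side opposite the thick one. By (b) we may then choose the parity in this block, and hence the parity of the union. This proves Claim 1.

\medskip
The theorem is symmetric in $x$ and $y$, so in (b) we may assume that $u\neq x$. Write $L=B-x=B_1\cup\dots\cup B_n$ as in Lemma \ref{chain}, with $xb_0\in E(Q)$ and $xb_n\in E(R)$. For $0\leq h\leq i\leq n$, let $L[h,i]$ be the $b_hb_i$-chain $B_{h+1}\cup\dots\cup B_i$. In particular, $L[i,i]$ is the vertex $b_i$.

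\medskip
\noindent{\bf Claim 2.} {\em For $0\leq i\leq n$, each of the graphs $B-L[0,i]$ and $B-L[i,n]$ has a spanning cactus in which $x$ is free.}

\medskip
By symmetry it suffices to consider $H=B-L[0,i]$. If $i=n$, then $H$ is the vertex $x$. Let $i<n$. Delete from $B$ all vertices of $L[0,i]$ except $b_i$, and also the edge $xb_i$ if it is present. Then draw an edge $xb_i$ along the vacated arc of $C$ that ran from $x$ through $b_0$ to $b_i$. The resulting plane graph $B'$ is bounded by the same curve as $B$, and its internal vertices have kept their neighbors. So $B'$ is a disc by $(*)$. Since $H=B'-b_i$, Lemma \ref{chain} shows that $H$ is a chain with $x$ as an end, in which each nontrivial block has a thick side. Claim 2 now follows from Claim 1(i).

\medskip
\noindent{\bf Proof of (a).} By Claim 1(ii), $L$ has a spanning $b_0b_n$-comb in which $y$ is free. If $L$ is not bipartite, then by Lemma \ref{chain}(iii) and Claim 1(ii) we can choose this comb to be even. If $L$ is bipartite and $C$ is even, then the comb is even because $C-x$ is an even $b_0b_n$-path in $L$. In both cases the edges $xb_0$ and $xb_n$ close the spine to an even cycle, and we obtain the required cactus.

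In the remaining case $L$ is bipartite and $R$ is thick. By Lemma \ref{last}, $y$ lies in $B_n-b_{n-1}$, so $L$ is also a $b_0y$-chain. By Claim 1(i) it has a spanning cactus in which $b_0$ and $y$ are free. Adding the edge $xb_0$ gives the required cactus.

\medskip
\noindent{\bf Proof of (b).} If $y=b_i$ for some $i$, put $j=k=i$. Otherwise $y$ lies in a unique block $B_k$, and we put $j=k-1$. Then $L[0,k]$ is a $b_0y$-chain containing $Q-x$, and $L[j,n]$ is a $yb_n$-chain containing $R-x$.

By Claim 1(ii), $L[0,k]$ has a spanning $b_0y$-comb in which $u$ is free. Extend its spine by the edge $xb_0$, and attach at $x$ the spanning cactus of $B-L[0,k]$ given by Claim 2. This proves the first assertion of (b).

Now let $R$ be thick and let $B$ be non-bipartite. The blocks $B_1,\dots,B_j$ have the same terminals in the $b_0y$-chain $L[0,k]$ as in $L$. If one of them is not bipartite, then the construction just given yields both parities, by Lemma \ref{chain}(iii) and Claim 1(ii). So we may assume that $L[0,j]$ is bipartite.

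We now let the spine start with other edges. Let $z$ be a neighbor of $x$ such that
\begin{equation}\label{start}
\mbox{at least one of $y$ and $z$ lies in $B_n-b_{n-1}$.}
\end{equation}
Let $m$ be the largest index such that $M=L[m,n]$ contains both $y$ and $z$, and note that $m\leq j$. Then $M$ is a $zy$-chain. Indeed, if $z=y$, then $y=b_n$ by Lemma \ref{chain}(i), and $M$ is this vertex. If $z\neq y$, then these are distinct external vertices of $M$, and either $M=B_n$, or one of them lies in $B_n-b_{n-1}$ and the other in $B_{m+1}-b_{m+1}$.

Put $w=u$ if $u\in V(M)$, and $w=b_m$ otherwise. In both cases $w\in V(Q)$. Let $K$ be any spanning $zy$-comb of $M$ in which $w$ is free; one exists by Claim 1(ii). Let $\ell\leq m$ be the largest index such that $L[\ell,n]$ contains $u$. We extend $K$ in two steps.
\begin{itemize}
\item If $\ell<m$, then $L[\ell,m]$ is a $ub_m$-chain, and it is bipartite because $m\leq j$. By Claim 1(i) it has a spanning cactus in which $u$ and $b_m$ are free. Attach this cactus to $K$ at $w=b_m$.
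\item Extend the spine by the edge $xz$, and attach at $x$ the spanning cactus of $B-L[\ell,n]$ given by Claim 2.
\end{itemize}
By (G1) and (G2), the result is a spanning $xy$-comb of $B$ in which $u$ is free. Its spine is one edge longer than that of $K$. It remains to choose $z$ and $K$ so that $K$ has a prescribed parity.

\smallskip
{\em Case 1: $L[j,n]$ is not bipartite.} Take $z=b_n$, so that $M=L[j,n]$. Each nontrivial block of this $zy$-chain has a side contained in $R$. This side is thick by Lemma \ref{chain}(ii), and $w\in V(Q)$ is not an intermediate vertex of it. By Claim 1(ii), $K$ can be chosen with either parity.

\smallskip
{\em Case 2: $L[j,n]$ is bipartite.} Then $L$ is bipartite. By Lemma \ref{last}, $y$ lies in $B_n-b_{n-1}$, so every neighbor $z$ of $x$ satisfies (\ref{start}). Since $B$ is not bipartite, $x$ has neighbors in both color classes of $L$. The comb $K$ is even if $z$ is chosen in the class of $y$, and odd if $z$ is chosen in the other class.
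\qed

\begin{theorem}[\v Spacapan \cite{s}]\label{main}
If all internal vertices of a circuit graph have degree at least four, then it has a spanning bipartite cactus and is prism-hamiltonian. In particular, this holds for every 3-connected planar graph of minimum degree at least four.
\end{theorem}

\proof
Apply Theorem \ref{induction}(a) with $R$ a single edge of the outer cycle, and then apply Proposition \ref{prism}.
\qed

We close by noting that the argument also gives the refinement obtained in \cite{s} within the proof of Theorem 3.20. It says that a disc $B$ has a spanning cactus in which two given external vertices $x$ and $y$ are free, unless $xy\notin E(C)$, $B$ has exactly one odd bounded face, and this face is incident with both $x$ and $y$.

Indeed, the first paragraph of the proof of (a) produces such a cactus whenever $B-x$, or symmetrically $B-y$, is not bipartite. In view of (a), we may therefore assume that both graphs are bipartite, that $C$ is odd, and that $xy\notin E(C)$. Then the number of odd bounded faces is odd, and each of them is incident with both $x$ and $y$. Suppose that there are at least three, and draw an arc from $x$ to $y$ through each of three of them. These arcs bound two disjoint regions inside $C$, each containing an edge. As $B$ is simple, one of the regions contains a vertex. The vertices in this region are internal and have no neighbors outside it other than $x$ and $y$, which is impossible in a circuit graph. So there is exactly one odd bounded face, and we are in the excluded case.

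\end{document}
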